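\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}

\begin{document}

\title[Sharp bounds for Grothendieck's embedding]{Sharp bounds for Grothendieck's embedding of Hilbert and Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


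\begin{abstract}
We determine the degrees in which Grothendieck's construction embeds the Quot scheme of a torsion-free sheaf on an arbitrary polarized variety into a Grassmannian. The quotients may have any dimension, and the constant term of their Hilbert polynomial is assumed large compared with the other coefficients. In the same range we find the optimal uniform regularity bound, which on projective space is Gotzmann's, and the exact nef and ample thresholds of the Pl\"ucker line bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot schemes over projective varieties}

Let $X$ be an integral projective variety of positive dimension over an algebraically closed field $\Bbbk$, with an ample line bundle $H = \CO_X(1)$. Let $V$ be a torsion-free coherent sheaf on $X$, and let $P$ be a numerical polynomial. We write $\quot_n = \quot(V,P+n)$ for the scheme of exact sequences
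$$
0 \to E \to V \to F \to 0, \qquad \chi(F(t)) = P(t)+n,
$$
and we assume that it is non-empty for $n \gg 0$. When $V = \CO_X$, this is a Hilbert scheme of subschemes of $X$. We denote by $\CE$ and $\CF$ the universal sheaves on $\quot_n \times X$, and by $\pi$ the projection to the first factor.

Grothendieck \cite{fga} constructs $\quot_n$ by showing that for $t$ large enough, the rule
\begin{equation}
\label{eqn:map}
[V \twoheadrightarrow F] \ \longmapsto \ \big[H^0(V(t)) \to H^0(F(t))\big]
\end{equation}
is a closed embedding into a Grassmannian. In particular, the Pl\"ucker class
$$
\lambda(t) = c_1\big(\det R\pi_* \CF(t)\big) \in N^1(\quot_n)_{\BR}
$$
is ample for large $t$. This class depends polynomially on $t$, so it makes sense for all $t \in \BR$.

The problem we address is how large $t$ must be. For Hilbert schemes of projective space, the optimal uniform bound is Gotzmann's \cite{gotzmann}. On other varieties, the estimates which come from an embedding in projective space are in general far from sharp. We give the exact answer for all $(X,H,V,P)$ when $n$ is large. Throughout, $n \gg 0$ means that $n$ exceeds a bound depending on $(X,H,V,P)$.

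\subsection{Flags along a curve of least degree}

Let $d$ be the smallest value of $H \cdot \Gamma$ over all integral curves $\Gamma \subset X$.

\begin{definition}
A \emph{minimal sheaf} is a pure one-dimensional sheaf $A$ on $X$ whose Hilbert polynomial has leading term $dt$. A \emph{flag of type} $k \in \BZ$ is a diagram
\begin{equation}
\label{eqn:flag}
A \hookrightarrow G \twoheadleftarrow V, \qquad \chi(G(t)) = P(t)+dt+k,
\end{equation}
in which $A$ is a minimal sheaf.
\end{definition}

A minimal sheaf is the same as a rank one torsion-free sheaf on an integral curve $\Gamma$ of degree $d$. Taking minima over all flags, we define
\begin{equation}
\label{eqn:constants}
\kappa = \min k, \qquad \nu = \min\big(k+\chi(\CO_\Gamma)\big).
\end{equation}
These integers do not depend on $n$. We check that they exist in Subsection \ref{sub:minimal}.

Flags arise from nested subsheaves $K \subset E \subset V$ with $E \in \quot_n$ and $E/K$ minimal, by setting $A = E/K$ and $G = V/K$. Such nested pairs form a correspondence between $\quot_n$ and Quot schemes which are independent of $n$. Our first result says that this correspondence accounts for all the points of $\quot_n$ with nearly the worst regularity.

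\begin{proposition}
\label{prop:structure}
Fix $c_0 \in \BR$, and let $n$ be sufficiently large. If $E \in \quot_n$ satisfies $H^1(E(t)) \neq 0$ for an integer $t \geq \frac nd - c_0$, then $E$ has a minimal quotient $A$ with $H^1(A(t)) \neq 0$.
\end{proposition}

\subsection{Regularity and the embedding}

\begin{theorem}
\label{thm:regularity}
There is a constant $c$, independent of $n$, such that the following hold for all $n \gg 0$ and all integers $t \geq c$.
\begin{enumerate}
\item We have $H^i(E(t)) = 0$ for all $i>0$ and all $E \in \quot_n$ if and only if
$$
dt > n-\nu.
$$
This is also the exact range in which \eqref{eqn:map} is a morphism to the Grassmannian.
\item The rule \eqref{eqn:map} is a closed embedding if and only if $dt > n+1-\nu$.
\end{enumerate}
In particular, if $H$ is very ample, the largest Castelnuovo--Mumford regularity of a sheaf $E \in \quot_n$ equals $\left\lfloor \frac{n-\nu}{d} \right\rfloor + 2$.
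\end{theorem}

\subsection{The ample threshold}

The class $\lambda(t)$ can be ample in degrees where \eqref{eqn:map} is not even defined. Let $N^1_{\mathrm{taut}} \subset N^1(\quot_n)_{\BR}$ be the span of all the classes $\lambda(t)$, and set
$$
t_0 = \frac{n-\kappa}{d}.
$$

\begin{theorem}
\label{thm:nef}
The following hold for all $n \gg 0$.
\begin{enumerate}
\item For $t \in \BR$, the class $\lambda(t)$ is nef if and only if $t \geq t_0$, and it is ample if and only if $t > t_0$.
\item There is a rational curve $R$ in $\quot_n$ with $\lambda(t) \cdot R = d(t-t_0)$. In a neighborhood of $\lambda(t_0)$ in $N^1_{\mathrm{taut}}$, a class $\alpha$ is nef if and only if $\alpha \cdot R \geq 0$.
\end{enumerate}
\end{theorem}

Both theorems concern the whole Quot scheme, with all of its irreducible components. For Hilbert schemes of curves, the constants are solutions of a Castelnuovo-type problem in a single degree.

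\begin{corollary}
\label{cor:curves}
Suppose that $\dim X \geq 2$ and that $X$ has a one-dimensional subscheme of degree $e$. Then Theorems \ref{thm:regularity} and \ref{thm:nef} hold for $\mathrm{Hilb}^{et+n}(X)$ with
$$
\kappa = \min \chi(\CO_Y), \qquad \nu = \min\big(\chi(\CO_Y)+\chi(\CO_\Gamma)\big).
$$
The minima are over all $\Gamma \subset Y \subset X$, where $\Gamma$ is an integral curve of degree $d$ and $Y$ is a one-dimensional subscheme of degree $e+d$.
\end{corollary}

Indeed, $\CO_Y$ contains a minimal sheaf supported on $\Gamma$ exactly when $\Gamma$ is a component of $Y$. On projective space, both minima are attained by a plane curve of degree $e+1$ containing a line, and Theorem \ref{thm:regularity} returns the Gotzmann number $\binom e2+n$. In general the optimal bound grows like $n/d$, whereas for very ample $H$ the bound inherited from projective space grows like $n$.

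\subsection{Other directions}

Our results leave two questions open.

\begin{itemize}
\item We do not give an explicit value of $n$ beyond which the theorems hold. The proofs use several boundedness statements in qualitative form.

\item Theorem \ref{thm:nef} finds the wall through which the classes $\lambda(t)$ enter the ample cone. It does not describe the other walls, nor the classes outside $N^1_{\mathrm{taut}}$.
\end{itemize}

\subsection{Context and previous work}

Uniform regularity bounds go back to Grothendieck \cite{fga} and Mumford \cite{mumford}. Gotzmann's theorem \cite{gotzmann} was extended to quotients of free sheaves on projective space in \cite{dellaca}, and uniform bounds on smooth toric varieties were given in \cite{ms}. For Hilbert schemes of points, the map \eqref{eqn:map} is related to higher order very ampleness in \cite{cg}. On surfaces, the failure of this property is traced to curves by the Reider-type theorem of \cite{bs}.

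Nef cones of Hilbert schemes of points on surfaces of irregularity zero were studied through Bridgeland stability in \cite{bhl}. In Picard rank one and for many points, the boundary found there is dual to a pencil on a curve of least degree, and our curve $R$ is a version of that pencil. When $X$ is a smooth curve, nef cones of Quot schemes were computed in \cite{stromme} in genus zero, and studied in \cite{gs1,gs2} in higher genus. For large degree, \cite{gi} describes the cones relative to the determinant morphism by means of stable pairs. These methods are specific to curves and surfaces. We know of no earlier determination of the thresholds for positive-dimensional quotients on an arbitrary variety.

Our proofs borrow two classical ideas. Lemma \ref{lem:macaulay} extracts a curve from Macaulay's growth bound, as in \cite{bgm}, and combines this with the duality behind the Cayley--Bacharach theorem \cite{egh}. Lemma \ref{lem:slope} is a form of the positivity of Simpson's determinant line bundle \cite{simpson}, in the spirit of \cite{ch}. We prove it directly by the Harder--Narasimhan method of \cite{xiao}.

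\section{Bounded families}

\subsection{Conventions}
\label{sub:conventions}

The letter $c$ stands for a positive constant which may change from one occurrence to the next. It depends on $(X,H,V,P)$ and on any data fixed in the statement at hand, but never on $n$. We fix $m$ such that $\CO_X(m)$ is very ample, and use it to embed $X \subset \BP^N$.

We recall the following facts from \cite[Sections 1--2]{fga}. For the last one, see also \cite[Lemma 1.7.9]{hl}.

\begin{itemize}
\item[(B1)] Bounded families of sheaves are stable under tensor products, and under kernels, images and cokernels of arbitrary homomorphisms. The members of a bounded family have finitely many Hilbert polynomials and cohomology of bounded dimension. Their twists by $t \geq c$ are globally generated and have no higher cohomology.

\item[(B2)] The integral subvarieties of $X$ of bounded degree form a bounded family.

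\item[(B3)] Consider a bounded family of sheaves of dimension $j \geq 1$. Among their pure quotients of dimension $j$, the coefficient of $t^{j-1}$ in the Hilbert polynomial is bounded below. The quotients for which it is at most a given number form a bounded family.
\end{itemize}

\begin{definition}
An ideal $J \subset \CO_X$ is \emph{$c$-elementary} if it is a product of at most $c$ ideals, each of which is the ideal of a point or of an integral curve of degree at most $c$.
\end{definition}

For fixed $c$, these ideals form a bounded family by (B1) and (B2). Conversely, let $Y$ run over a bounded family of subschemes of dimension at most one. Then each $I_Y$ contains a $c$-elementary ideal. Indeed, $\deg Y$ is bounded, so there is a $c$-elementary $J$ such that $J\CO_Y$ has finite length. This length is bounded by (B1), so a product of boundedly many maximal ideals annihilates $J\CO_Y$.

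\subsection{Varying the constant term}

\begin{lemma}
\label{lem:bounded}
Fix a polynomial $Q$, and let $F$ run over all quotients of $V$ with Hilbert polynomial $Q+n$, for all $n \in \BZ$. Let $T \subset F$ be the maximal subsheaf of dimension at most one, and let $W \subset V$ be its preimage. Then:
\begin{enumerate}
\item the sheaves $W$ form a bounded family, and for each $F$ there is a $c$-elementary ideal $J_0$ such that $J_0T$ has finite length;
\item $n \geq -c$;
\item $H^i(F(t)) = 0$ for all $i>0$ and $t \geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_j \subset F$ be the maximal subsheaf of dimension at most $j$, and let $W_j \subset V$ be its preimage. We show by descending induction that the $W_j$ are bounded for $j \geq 1$, starting from $W_{\dim X} = V$.

Suppose that the $W_j$ are bounded. Then so are the sheaves $F/F_j = V/W_j$, so the non-constant coefficients of the Hilbert polynomial of $F_j$ take finitely many values. The sheaf $S_j = F_j/F_{j-1}$ is therefore zero, or pure of dimension $j$ and of bounded multiplicity. It is annihilated by a product $J$ of boundedly many ideals of $j$-dimensional subvarieties of bounded degree. Thus $S_j$ is a quotient of $W_j/JW_j$, and (B3) applies. If $j \geq 2$, the coefficient of $t^{j-1}$ for $S_j$ is at most the one for $F_j$. Hence the $S_j$ are bounded, and so are the sheaves $W_{j-1} = \ker(W_j \to S_j)$.

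For $j=1$, we obtain (1), with $J_0$ the ideal $J$ above. Moreover, (B3) gives $\chi(T) \geq \chi(S_1) \geq -c$. Since $F/T$ is bounded, this proves (2). Finally, $H^1$ is right exact on sheaves of dimension at most one. So $H^1(T(t)) = H^1(S_1(t))$ is a quotient of $H^1((W/J_0W)(t))$, which vanishes for $t \geq c$. Together with the boundedness of $F/T$, this proves (3).
\end{proof}

\subsection{Minimal sheaves}
\label{sub:minimal}

By the definition of $d$, a minimal sheaf $A$ is supported on a single integral curve $\Gamma$ of degree $d$, and has length one at its generic point. Purity gives $I_\Gamma A = 0$, so $A$ is torsion-free of rank one on $\Gamma$. A non-zero map $A \to \omega_\Gamma$ is injective with cokernel of finite length. By duality,
\begin{equation}
\label{eqn:special}
H^1(A) \neq 0 \quad \Longrightarrow \quad \chi(A) \leq -\chi(\CO_\Gamma).
\end{equation}
Applying this to the subsheaves of colength one, we see that $A$ is globally generated if $\chi(A) \geq 2-\chi(\CO_\Gamma)$. As the curves $\Gamma$ are bounded, the minimal sheaves with a given Hilbert polynomial form a bounded family.

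Let $E \in \quot_n$ be non-zero. Its support is all of $X$, so for any integral curve $\Gamma$ of degree $d$, the sheaf $E \otimes \CO_\Gamma$ has a minimal quotient. Any minimal quotient $E \twoheadrightarrow A$, with kernel $K$, gives a flag $A \subset V/K$. Its type $k$ is determined by
\begin{equation}
\label{eqn:type}
\chi(A(t)) = dt+k-n.
\end{equation}
Thus flags exist. Their types are bounded below by Lemma \ref{lem:bounded}(2) for $Q = P+dt$, and $\chi(\CO_\Gamma)$ is bounded by (B2). So the minima in \eqref{eqn:constants} are attained.

\section{Regularity and the proof of Theorem \ref{thm:regularity}}

\subsection{Finite subschemes}

Call a finite subscheme $Z \subset X$ \emph{$u$-normal} if the restriction $H^0(\BP^N,\CO_{\BP^N}(u)) \to H^0(\CO_{\BP^N}(u)|_Z)$ is surjective. This property passes to subschemes. Multiplying by a section of $\CO_X(t-mu)$ which vanishes nowhere on $Z$, we see that it implies
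\begin{equation}
\label{eqn:normal}
H^0(\CO_X(t)) \twoheadrightarrow H^0(\CO_Z(t)) \qquad \text{for all } t \geq mu+c.
\end{equation}

We need two consequences of Macaulay's bound $h(s+1) \leq h(s)^{\langle s \rangle}$ for the Hilbert function $h$ of a standard graded algebra \cite[Theorem 4.2.10]{bh}. For $s \geq 1$:
\begin{itemize}
\item[(M1)] if $h(s) \leq s$, then $h$ is non-increasing from $s$ on;
\item[(M2)] if $h(s) < \binom{s+2}{2}$, then $h$ grows at most linearly.
\end{itemize}

\begin{lemma}
\label{lem:macaulay}
Fix $\ell \geq 1$, and let $u \geq c$. If $Z \subset X$ has length at most $\ell u$ and is not $u$-normal, then there is a $c$-elementary ideal $J$ with $\length(\CO_Z/J\CO_Z) \geq u$.
\end{lemma}

\begin{proof}
We may replace $Z$ by a subscheme which is minimal among those that are not $u$-normal. Choose a hyperplane disjoint from $Z$, and regard $Z$ as a subscheme of affine space, of length $z$. Let $U_s \subset H^0(\CO_Z)$ be the image of the polynomials of degree at most $s$, and put
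$$
h(s) = \dim U_s, \qquad h'(s) = h(s)-h(s-1).
$$
Then $h$ is the Hilbert function of $Z \subset \BP^N$, and $h'$ is that of its Artinian reduction. A subscheme of colength one in $Z$ is $u$-normal, so $h(u) = z-1$. It follows that $h'(s) \geq 1$ for $0 \leq s \leq u+1$, and hence $z \geq u+2$.

Let $\varphi$ be a non-zero functional on $H^0(\CO_Z)$ which kills $U_u$. By minimality, it kills no non-zero ideal, so the pairing $\varphi(xy)$ is non-degenerate. The spaces $U_s$ and $U_{u-s}$ are orthogonal, and therefore
\begin{equation}
\label{eqn:duality}
h(s) \leq z-h(u-s) = 1+\sum_{i=u-s+1}^{u} h'(i).
\end{equation}
The values of $h'$ add up to $z \leq \ell u$. So for $u$ large, there is an integer $i \in [\frac u4,\frac u2]$ with $h'(i) \leq 5\ell \leq i$. By (M1), we have $h'(i) \leq 5\ell$ for all $i \geq \frac u2$. Then \eqref{eqn:duality} gives $h(s) \leq 1+5\ell s$ for all $s \leq \frac u2$.

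Fix $s$, depending only on $\ell$, such that $1+5\ell s < \binom{s+2}{2}$, and assume $u \geq 2s$. Let $Y \subset X$ be cut out by all forms of degree $s$ which vanish on $Z$. These schemes form a bounded family, and $\dim Y \leq 1$ by (M2). By Subsection \ref{sub:conventions}, $I_Y$ contains a $c$-elementary ideal $J$. Since $Z \subset Y$, we have $\length(\CO_Z/J\CO_Z) = z \geq u$.
\end{proof}

For a section $f$ of a power of $H$, let $Z_f \subset Z$ be the subscheme defined by the annihilator of $f|_Z$. Thus $\CO_{Z_f} \cong f\CO_Z$, and $Z_{fg} = (Z_f)_g \subset Z_f$.

\begin{lemma}
\label{lem:residual}
Fix $\ell \geq 0$, and let $u \geq c$. For any $Z \subset X$ of length at most $\ell u$, there is a $c$-elementary ideal generated by sections $f$ of degree at most $c$ such that every $Z_f$ is $u$-normal.
\end{lemma}

\begin{proof}
We use induction on the integer $\ell$. If $Z$ is $u$-normal, as it is when $\ell = 0$, we take the unit ideal. Otherwise, let $J$ be given by Lemma \ref{lem:macaulay}. Choose generators $f_1,\dots,f_q$ of $J$, with $q$ and the degrees bounded. Then
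$$
\length Z_{f_i} \leq \length J\CO_Z \leq (\ell-1)u.
$$
Let $J_i$ be the ideal which the induction hypothesis provides for $Z_{f_i}$. The product $JJ_1 \cdots J_q$ is generated by the sections $f = f_ig_1 \cdots g_q$, where each $g_j$ is one of the given generators of $J_j$. The scheme $Z_f$ is contained in $(Z_{f_i})_{g_i}$, so it is $u$-normal.
\end{proof}

\subsection{Reduction to a curve}

We now show that $H^1(E(t))$ is detected on a one-dimensional scheme from a bounded family.

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $F = V/E$, and let $T$, $W$, $J_0$ be as in Lemma \ref{lem:bounded}. Part (2) of that lemma, applied to $F/J_0T$, shows that
$$
\length J_0T \leq n+c \leq 2n.
$$
The sheaf $J_0W$ is generated by boundedly many sections $s_i$ of bounded degree. The image of $s_i$ in $T$ generates a subsheaf isomorphic to $\CO_{Z_i}$, where $Z_i$ has length at most $2n$. We apply Lemma \ref{lem:residual} to each $Z_i$, with $u = \lfloor \frac{n}{2md} \rfloor$ and $\ell = 5md$. Let $J$ be the product of $J_0$ with all the resulting ideals. It is $c$-elementary.

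By construction, $JW$ is generated by sections of bounded degree, each of which generates in $T$ the structure sheaf of a $u$-normal scheme. These subsheaves have finite length and their sum is $JT$. Since $t-mu \geq \frac{n}{2d}-c_0$ is large, \eqref{eqn:normal} shows that
$$
H^0(JW(t)) \to H^0(JT(t))
$$
is surjective. We also have $H^1(JW(t)) = 0$ by (B1). The kernel of $JW \to JT$ is $E \cap JW$, so $H^1((E \cap JW)(t)) = 0$. Consequently
$$
H^1(\overline{E}(t)) \neq 0, \qquad \text{where } \overline{E} = E/(E \cap JW) \subset W/JW.
$$

The sheaf $\overline{E}$ lives on the scheme $Y$ defined by $J$, which must then have dimension one. Let $\omega_Y$ be its dualizing sheaf, so that $\Hom(M,\omega_Y) = H^1(M)^\vee$ for every coherent $\CO_Y$-module $M$. This identity shows that $\omega_Y$ is pure, and that $h^0(\omega_Y) = h^1(\CO_Y) \leq c$. It also provides a non-zero map $\overline{E} \to \omega_Y(-t)$. Its image $A$ is a pure one-dimensional quotient of $E$, and $H^1(A(t)) \neq 0$ by the same identity.

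It remains to compute the degree $e$ of $A$. We have $d \leq e \leq c$, as $A$ is a subquotient of $W/JW$. The sheaf $V/\ker(E \to A)$ has Hilbert polynomial $P+et+n+\chi(A)$. Applying Lemma \ref{lem:bounded}(2) to the finitely many possible polynomials $P+et$, we get $\chi(A) \geq -n-c$. On the other hand,
$$
et+\chi(A) = \chi(A(t)) \leq h^0(\omega_Y) \leq c.
$$
Hence $et \leq n+c$. Since $t \geq \frac nd-c_0$ and $n$ is large, this forces $e = d$.
\end{proof}

\subsection{The exact bounds}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
For $t \geq c$, neither $V(t)$ nor any $F(t)$ has higher cohomology, by Lemma \ref{lem:bounded}(3). So $H^i(E(t)) = 0$ for $i \geq 2$, and $H^1(E(t))$ is the cokernel of the map in \eqref{eqn:map}. For (1), we therefore only need to consider $H^1$.

Suppose that $dt > n-\nu$ and $H^1(E(t)) \neq 0$. Proposition \ref{prop:structure} gives a minimal quotient $A$ of $E$ with $H^1(A(t)) \neq 0$. Let $k$ be the type of the associated flag. By \eqref{eqn:special} and \eqref{eqn:type},
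\begin{equation}
\label{eqn:upper}
dt+k-n \leq -\chi(\CO_\Gamma).
\end{equation}
This gives $dt \leq n-\nu$, a contradiction.

For the converse, fix a flag $A \subset G = V/K$ with $k+\chi(\CO_\Gamma) = \nu$, and two distinct smooth points $p,q \in \Gamma$. For $t \geq c$, we have $H^2(K(t)) = 0$, and there is an injection
$$
\omega_\Gamma(-t) \hookrightarrow A \otimes \CO_\Gamma(-p-q) \subset A.
$$
If $dt \leq n-\nu$, choose an effective divisor $D$ of degree $n-\nu-dt$ on the smooth locus of $\Gamma$. The subsheaf $A' = \omega_\Gamma(-t) \otimes \CO_\Gamma(-D)$ of $A$ has Euler characteristic $k-n$. Its preimage $E \subset V$ is thus a point of $\quot_n$. The sequence $0 \to K \to E \to A' \to 0$ gives a surjection
$$
H^1(E(t)) \twoheadrightarrow H^1(\omega_\Gamma \otimes \CO_\Gamma(-D)) \neq 0.
$$
This proves (1), and with it the formula for the regularity.

For (2), we compare $\quot_n$ with $\quot_{n+1}$. Suppose that $dt > n+1-\nu$, and let $E \in \quot_n$. The kernel of any surjection $E \to \Bbbk_x$ belongs to $\quot_{n+1}$, so by (1) the map $H^0(E(t)) \to \Bbbk_x$ is onto. Hence $E(t)$ is globally generated. It follows that in any family, $\pi_*\CE(t)$ is a subbundle of the trivial bundle with fiber $H^0(V(t))$, and that it generates $\CE(t)$. So \eqref{eqn:map} is a proper monomorphism, that is, a closed embedding.

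By (1), the only case left is $dt = n+1-\nu$. The construction above, with $n+1$ in place of $n$, gives $E' \in \quot_{n+1}$ such that $H^1(E'(t)) \neq 0$ and $V/E'$ contains $\Bbbk_p$ and $\Bbbk_q$. The preimages of these two subsheaves are distinct points $E_p,E_q \in \quot_n$. Since $H^1(E_p(t)) = 0$, we have an exact sequence
$$
0 \to H^0(E'(t)) \to H^0(E_p(t)) \to \Bbbk \to H^1(E'(t)) \to 0.
$$
Thus $H^0(E_p(t)) = H^0(E'(t))$, and likewise for $q$. So \eqref{eqn:map} is not injective.
\end{proof}

\section{Families over a curve}

\subsection{Degree polynomials}

Let $B$ be a smooth connected projective curve. All constants in this section are independent of $B$. For a coherent sheaf $\CG$ on $B \times X$, we put
$$
\delta_{\CG}(t) = \sum_i (-1)^i \deg R^i\pi_*\CG(t),
$$
where the degree of a sheaf on $B$ includes the length of its torsion. This is additive in exact sequences. By Riemann--Roch on $B$, it equals $\chi(\CG(t))-\chi(\CO_B)\chi(\CG_\eta(t))$, where $\CG_\eta$ is the generic fiber. So it is a polynomial in $t$, of degree at most $\dim \mathrm{Supp}\, \CG$. If $\CF$ is the family given by a map $B \to \quot_n$, then $\delta_{\CF}(t) = \lambda(t) \cdot B$.

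Write $\nabla f(t) = f(t)-f(t-m)$. For any polynomial $f$ and any $a$, Newton's formula reads
\begin{equation}
\label{eqn:newton}
f(t) = \sum_{j \geq 0} \nabla^j f(a) \cdot b_j\left(\frac{t-a}{m}\right), \qquad b_j(x) = \frac{x(x+1)\cdots(x+j-1)}{j!}.
\end{equation}
For $j \geq 1$, the function $b_j$ is non-negative and strictly increasing on $[0,\infty)$.

\begin{lemma}
\label{lem:differences}
Fix a polynomial $Q$, and let $a \geq c$ be an integer. Let $\CF$ be a flat family over $B$ of quotients of $V$ with Hilbert polynomial $Q+n$, for any $n$. Then
$$
\nabla^j \delta_{\CF}(a) \geq 0 \qquad \text{for all } j \geq 1.
$$
In particular, $\delta_{\CF}$ is non-decreasing on $[a,\infty)$.
\end{lemma}

\begin{proof}
We may assume $j \leq \dim X+1$. Put $\CF_0 = \CF$, and let $\CF_j$ be the restriction of $\CF_{j-1}$ to $B \times D_j$, for a general $D_j \in |\CO_X(m)|$. Then
$$
0 \to \CF_{j-1}(-m) \to \CF_{j-1} \to \CF_j \to 0
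$$
is exact, so $\nabla^j\delta_{\CF} = \delta_{\CF_j}$. By Lemma \ref{lem:bounded}(3) and these sequences, $\CF_j(a)$ has no higher direct images.

The generic fiber of $\CF_j$ is a quotient of $V$ with Hilbert polynomial $\nabla^jQ$, so it defines a morphism
$$
\phi_j : B \to \quot(V,\nabla^jQ).
$$
For $j \geq 1$ the target does not depend on $n$. We may therefore assume that it is embedded in a Grassmannian in degree $a$, with Pl\"ucker line bundle $L$. The map $H^0(V(a)) \otimes \CO_B \to \pi_*\CF_j(a)$ is then generically surjective. Its image modulo torsion is the pullback of the universal quotient bundle of the Grassmannian. Hence
\begin{equation}
\label{eqn:height}
\nabla^j\delta_{\CF}(a) = \deg \pi_*\CF_j(a) \geq \deg \phi_j^*L \geq 0.
\end{equation}
The last assertion follows from \eqref{eqn:newton}.
\end{proof}

\subsection{A slope inequality}

Let $\CA$ be a $B$-flat sheaf on $B \times X$ whose general fiber is minimal, with Hilbert polynomial $d(t-\tau)$. It is a pure sheaf supported on an integral surface $S$. We may write
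\begin{equation}
\label{eqn:expansion}
\delta_{\CA}(t) = \delta_{\CA}(\tau)+\beta(t-\tau)+\frac{\gamma}{2}(t-\tau)^2, \qquad \gamma = H^2 \cdot S \geq 0.
\end{equation}

\begin{lemma}
\label{lem:slope}
We have $\delta_{\CA}(\tau) \leq c\gamma$, with $c$ independent of $\CA$ and $\tau$.
\end{lemma}

\begin{proof}
Twisting by a power of $H$, we may assume that $0 \leq \tau < 1$. The pure sheaf $\CA$ embeds with finite colength in its reflexive hull, which is Cohen--Macaulay of dimension two (see \cite[Proposition 1.1.10]{hl}, applied on $B \times \BP^N$). Passing to the hull adds a non-negative constant to $\delta_{\CA}$, and preserves flatness and the generic fiber. So we may assume that all fibers of $\CA$ are pure. They are then minimal, and they lie in a fixed bounded family.

Fix an integer $a \geq 1$ such that for all members $A$ of this family and all $t \geq a$, the sheaf $A(t)$ is globally generated and has no $H^1$. For $b>a$, consider the vector bundles
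$$
U = \pi_*\CA(a), \qquad U' = \pi_*\CA(b)
$$
of ranks $r = d(a-\tau)$ and $r' = d(b-\tau)$. Put $M = H^0(\CO_X(b-a))$. If $b$ is large, (B1) shows that $H^0(A(a)) \otimes M \to H^0(A(b))$ and $M \to H^0(\CO_\Gamma(b-a))$ are surjective. A non-zero section of $A(a)$ generates a copy of $\CO_\Gamma$. Its multiples by $M$ therefore span a space of dimension at least
$$
d(b-a)+\chi(\CO_\Gamma) \geq r'-c_1,
$$
where $c_1>0$ does not depend on $b$. We fix $b$ so large that also $r' \geq c_1r$ for all $\tau \in [0,1)$.

Let $\mu_+ \geq \mu_-$ be the largest and smallest Harder--Narasimhan slopes of $U$, and let $U_+ \subset U$ be the maximal destabilizing subbundle. The image $U'_+$ of $U_+ \otimes M \to U'$ has rank at least $r'-c_1$ and slope at least $\mu_+$. The sheaf $U'/U'_+$ is a quotient of $U \otimes M$, so its degree is at least $\mu_-$ times its rank. Thus
$$
\mu(U') \geq \mu_+-\frac{c_1}{r'}(\mu_+-\mu_-) \geq \mu_+-\frac 1r(\mu_+-\mu_-) \geq \mu(U).
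$$
By \eqref{eqn:expansion}, this inequality says that
$$
\frac{\delta_{\CA}(\tau)}{b-\tau}+\frac{\gamma(b-\tau)}{2} \geq \frac{\delta_{\CA}(\tau)}{a-\tau}+\frac{\gamma(a-\tau)}{2}.
$$
We conclude that $\delta_{\CA}(\tau) \leq \frac 12 (a-\tau)(b-\tau)\gamma \leq \frac 12 ab\gamma$.
\end{proof}

\subsection{The motion of the supporting curve}

In a family of flags, the number $\gamma$ is controlled by the family of quotients. To prove this, we cut the supporting curves down to points.

\begin{lemma}
\label{lem:points}
Fix a Quot scheme $\mathsf{Q}$ of quotients of $V$, and an ample line bundle $L$ on it. Consider morphisms $\phi : B \to \mathsf{Q}$ and $\psi : B \to X$ such that for general $x \in B$, the quotient $\phi(x)$ contains the skyscraper sheaf at $\psi(x)$. Then
$$
\deg \psi^*H \leq c \deg \phi^*L.
$$
\end{lemma}

\begin{proof}
The set $\Omega = \{(G,p) : \Hom(\Bbbk_p,G) \neq 0\} \subset \mathsf{Q} \times X$ is constructible. It has finite fibers over $\mathsf{Q}$, because a coherent sheaf has finitely many associated points. By Noetherian induction on the closed subset $\Sigma \subset \mathsf{Q} \times X$, we prove the inequality for all curves which map into $\Sigma$.

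We may assume that $\Sigma$ is integral and that $\Omega \cap \Sigma$ is dense in it. Then $\Sigma$ is generically finite over its image in $\mathsf{Q}$, so the pullback of $L$ to $\Sigma$ is big. By Kodaira's lemma, $L^{c} \otimes H^{-1}$ has a non-zero section on $\Sigma$ for some $c$. This gives the inequality for curves which do not map into the zero locus of the section. The induction hypothesis covers the others.
\end{proof}

\begin{lemma}
\label{lem:gamma}
Fix an integer $a$ as in Lemma \ref{lem:differences} for $Q = P+dt$. Let $\CG$ be a flat family over $B$ of quotients of $V$ with Hilbert polynomial $P+dt+k$. If $\CA \subset \CG$ is a subsheaf whose general fiber is minimal, then
$$
\gamma \leq c \, \nabla\delta_{\CG}(a).
$$
\end{lemma}

\begin{proof}
Let $D \in |\CO_X(m)|$ be general, and let a subscript $D$ denote restriction to $B \times D$. Then $B \times D$ avoids the associated points of $\CA$, $\CG$ and $\CG/\CA$. So $\CA_D \subset \CG_D$ and $\delta_{\CA_D} = \nabla\delta_{\CA}$. Containing a given curve imposes at least two conditions on a hyperplane, so $D$ contains no curve lying in a fiber of $S \to B$. The support of $\CA_D$ is therefore finite over $B$.

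Let $B_i$ be the one-dimensional components of this support, and let $\ell_i$ be the generic length of $\CA_D$ along $B_i$. The leading coefficient of $\delta_{\CA_D}$ and the length of its general fiber are given by
$$
m\gamma = \sum_i \ell_i \, (H \cdot B_i), \qquad md = \sum_i \ell_i \deg(B_i/B).
$$
Let $\phi_1 : B \to \quot(V,\nabla Q)$ be the morphism defined by the generic fiber of $\CG_D$. Since $\CA_D \subset \CG_D$, Lemma \ref{lem:points} applies to the normalization of each $B_i$. With \eqref{eqn:height}, it gives
$$
H \cdot B_i \leq c \deg(B_i/B) \deg \phi_1^*L \leq c \deg(B_i/B) \, \nabla\delta_{\CG}(a).
$$
Multiplying by $\ell_i$ and summing over $i$ proves the lemma.
\end{proof}

\section{Nef classes and the proof of Theorem \ref{thm:nef}}

\subsection{A rational curve}
\label{sub:rational}

Fix a flag $A \subset G$ of type $\kappa$, with $A$ supported on $\Gamma$. For $n \gg 0$, there is an effective divisor $D$ on the smooth locus of $\Gamma$ such that $A' = A(-m) \otimes \CO_\Gamma(-D)$ has Euler characteristic $\kappa-n$. Two sections of $\CO_X(m)$ which are linearly independent on $\Gamma$ give a map
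$$
\CO_{\BP^1}(-1) \boxtimes A' \longrightarrow \CO_{\BP^1} \boxtimes G
$$
which is injective on every fiber over $\BP^1$. Its cokernel is a flat family of quotients of $V$ with Hilbert polynomial $P+n$. This defines a rational curve $R$ in $\quot_n$, and additivity gives
\begin{equation}
\label{eqn:test}
\lambda(t) \cdot R = \chi(A'(t)) = d(t-t_0).
\end{equation}

\subsection{The main inequality}

\begin{proposition}
\label{prop:inequality}
For each $n \gg 0$ there is a number $C_n$ such that every family $\CF$ given by a map $B \to \quot_n$ satisfies
$$
\delta_{\CF}(t_0) \geq 0 \qquad \text{and} \qquad \big|\delta_{\CF}^{(j)}(t_0)\big| \leq C_n \, \delta_{\CF}(t_0) \quad \text{for all } j \geq 2,
$$
where the superscript denotes the $j$-th derivative.
\end{proposition}

\begin{proof}
Let $\kappa'$ be the maximum of $\kappa+d-\chi(\CO_\Gamma)$ over all integral curves $\Gamma$ of degree $d$. Fix an integer $a$, independent of $n$, for which Lemma \ref{lem:differences} holds with both $Q = P$ and $Q = P+dt$. We also require that the finitely many schemes $\quot(V,P+dt+k)$ with $\kappa \leq k \leq \kappa'$ be embedded in Grassmannians in degree $a$. Let $t_1$ be the integer with $t_0-1 \leq t_1 < t_0$, and write $\CE$ for the family of kernels.

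\medskip

\noindent \emph{Case 1: $H^1(\CE_x(t_1)) = 0$ for some $x \in B$.} The sheaf $\CF(t_1)$ has no higher direct images, and the vector bundle $\pi_*\CF(t_1)$ is generically generated by $H^0(V(t_1))$. Hence $\delta_{\CF}(t_1) \geq 0$. By \eqref{eqn:newton},
$$
\delta_{\CF}(t_0) \geq \sum_{j \geq 1} \nabla^j\delta_{\CF}(a) \left[ b_j\left(\frac{t_0-a}{m}\right)-b_j\left(\frac{t_1-a}{m}\right) \right].
$$
The brackets are positive, and the numbers $\nabla^j\delta_{\CF}(a)$ are non-negative by Lemma \ref{lem:differences}. The derivatives of $\delta_{\CF}$ at $t_0$ are fixed linear combinations of these numbers, so both assertions follow.

\medskip

\noindent \emph{Case 2: $H^1(\CE_x(t_1)) \neq 0$ for all $x \in B$.} By Proposition \ref{prop:structure}, each $\CE_x$ has a minimal quotient whose type $k$ satisfies \eqref{eqn:upper} with $t = t_1$. Since $dt_1 \geq n-\kappa-d$, we get $\kappa \leq k \leq \kappa'$.

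For each such $k$, consider the relative Quot scheme of $\CE$ over $B$ with Hilbert polynomial $dt+k-n$. For at least one $k$, its open subset of pure quotients dominates $B$. Choose a curve in this subset which dominates $B$, and replace $B$ by its smooth projective model. This only multiplies $\delta_{\CF}$ by a positive integer. We now have a $B$-flat quotient $\CE \twoheadrightarrow \CA$ with minimal general fiber. Dividing $V$ by its kernel gives an exact sequence of $B$-flat sheaves
$$
0 \to \CA \to \CG \to \CF \to 0,
$$
where $\CG$ is a family in $\quot(V,P+dt+k)$. The fibers of $\CA$ have Hilbert polynomial $d(t-\tau)$, with
$$
\tau = \frac{n-k}{d} \leq t_0.
$$

By the choice of $a$, we have $\nabla^j\delta_{\CG}(a) \geq 0$ for all $j \geq 0$, including $j=0$. Lemmas \ref{lem:slope} and \ref{lem:gamma}, followed by \eqref{eqn:newton}, give
$$
\delta_{\CA}(\tau) \leq c \, \nabla\delta_{\CG}(a) \leq \frac{cm}{\tau-a} \, \delta_{\CG}(\tau) \leq \frac 12 \, \delta_{\CG}(\tau)
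$$
for $n \gg 0$. Since $\delta_{\CF}$ is non-decreasing on $[a,\infty)$, we obtain
\begin{equation}
\label{eqn:final}
\delta_{\CF}(t_0) \geq \delta_{\CF}(\tau) = \delta_{\CG}(\tau)-\delta_{\CA}(\tau) \geq \frac 12 \, \delta_{\CG}(\tau) \geq \frac 12 \sum_{j \geq 0} \nabla^j\delta_{\CG}(a) \geq 0.
\end{equation}
Here we used that $b_j(x) \geq 1$ for $x \geq 1$. Finally, by \eqref{eqn:expansion}, the derivatives of order at least two of $\delta_{\CF} = \delta_{\CG}-\delta_{\CA}$ at $t_0$ are fixed linear combinations of $\gamma$ and the numbers $\nabla^j\delta_{\CG}(a)$. They are bounded by a multiple of $\delta_{\CF}(t_0)$, by Lemma \ref{lem:gamma} and \eqref{eqn:final}.
\end{proof}

\subsection{The wall of the ample cone}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
By \eqref{eqn:test}, the class $\lambda(t)$ is not nef for $t<t_0$, and it is not ample for $t = t_0$. By Proposition \ref{prop:inequality}, the class $\lambda(t_0)$ is nef. For $t>t_0$, formula \eqref{eqn:newton} expresses $\lambda(t)$ as a combination, with strictly positive coefficients, of the classes
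$$
\lambda(t_0) \qquad \text{and} \qquad \nabla^j\lambda(a), \quad 1 \leq j \leq \dim X+1.
$$
The latter are nef by Lemma \ref{lem:differences}. The same description applies to $\lambda(s)$ for a large integer $s$, and this class is ample. So $\lambda(t)-\varepsilon\lambda(s)$ is nef for small $\varepsilon>0$, which shows that $\lambda(t)$ is ample. This proves (1).

The curve $R$ in (2) was constructed in Subsection \ref{sub:rational}. The derivatives $\lambda^{(j)}(t_0)$ span $N^1_{\mathrm{taut}}$, so every class near $\lambda(t_0)$ has the form
$$
\alpha = \lambda(t_0)+\sum_{j \geq 0} x_j\lambda^{(j)}(t_0)
$$
with all $x_j$ small. By \eqref{eqn:test}, we have $\alpha \cdot R = dx_1$. Suppose that $x_1 \geq 0$. For any map $B \to \quot_n$, Lemma \ref{lem:differences} gives $\delta'_{\CF}(t_0) \geq 0$. Proposition \ref{prop:inequality} then yields
$$
\alpha \cdot B \geq \Big(1-|x_0|-C_n\sum_{j \geq 2}|x_j|\Big) \, \delta_{\CF}(t_0) \geq 0.
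$$
So $\alpha$ is nef. The converse is immediate.
\end{proof}

\end{document}
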